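\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\coldet}{\operatorname{col-det}}
\newcommand{\rowdet}{\operatorname{row-det}}
\newcommand{\symdet}{\operatorname{sym-det}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\scrs}{\mathcal{S}}
\newcommand{\psibar}{\bar{\psi}}
\newcommand{\T}{{\rm T}}
\newcommand{\adg}{a^{\dagger}}
\newcommand{\bdg}{b^{\dagger}}
\newcommand{\vev}[1]{\langle 0|\,#1\,|0\rangle}
\newcommand{\Aa}{A^{(\alpha)}}
\newcommand{\Ba}{B^{(\alpha)}}
\newcommand{\oa}{\omega^{(\alpha)}}
\newcommand{\fb}{\mathfrak{b}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coroll}[prop]{Corollary}

\begin{document}

\title{Noncommutative Cauchy--Binet formulae\\
and Capelli-type identities\\ for arbitrary commutators}
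\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Manin matrix and $Y$ any matrix over a non-commutative
ring. Their commutators can always be put in the form
$[X_{ij},Y_{k\ell}]=-\sum_{\alpha=1}^d \Aa_{i\ell}\Ba_{kj}$, with
$\Ba_{kj}$ central. We show that
\[
\coldet X\,\coldet Y=
\vev{\coldet\big(a\cdot A+X(I-\adg\!\cdot B)^{-1}Y\big)}
\]
under one sharp condition on double commutators. Here $a_\alpha$ and
$\adg_\alpha$ belong to $d$ harmonic oscillators with vacuum
$|0\rangle$. After adding fermionic oscillators, the condition
disappears and the identity holds for every $Y$. Caracciolo and
Sportiello had obtained the case $d=1$, under a stronger condition. We
also give an operator form, a version for immanants and a Grassmann
representation. A $3\times3$ example shows that the Grassmann formula
previously stated for $d=1$ needs a correction, which our
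representation supplies.
\end{abstract}

\section{Introduction}

\subsection{The Cauchy--Binet theorem}

Throughout the paper $R$ is an associative ring with unit, and $X$, $Y$
are matrices over $R$ of sizes $n\times m$ and $m\times n$. For
$L\subseteq[m]=\{1,\dots,m\}$, the submatrix $X_{[n],L}$ consists of
the columns of $X$ labelled by $L$, and $Y_{L,[n]}$ of the
corresponding rows of $Y$. If $R$ is commutative, the theorem of Cauchy
and Binet says that
\[
\sum_{|L|=n}\det X_{[n],L}\,\det Y_{L,[n]}=\det(XY).
\]
Otherwise the factors of a determinant have to be given an order.
Writing all products from left to right, we put
\begin{gather*}
\coldet M=\sum_{\sigma\in\scrs_n}\sgn(\sigma)\prod_{t=1}^nM_{\sigma(t)t},
\qquad \rowdet M=\coldet M^{\T},\\
\symdet M=\frac1{n!}\sum_{\sigma,\tau\in\scrs_n}\sgn(\sigma\tau)
\prod_{t=1}^nM_{\sigma(t)\tau(t)},
\end{gather*}
the last when $R\supseteq\mathbb{Q}$. The quantity to be evaluated is
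\begin{equation}
\CB(X,Y):=\sum_{|L|=n}\coldet X_{[n],L}\,\coldet Y_{L,[n]}.
\end{equation}
The matrix $X$ is called a \emph{Manin matrix}, or
\emph{row-pseudo-commutative} \cite{Manin,CFR,CSS}, if
\[
[X_{ij},X_{kj}]=0,\qquad [X_{ij},X_{k\ell}]=[X_{kj},X_{i\ell}]
\qquad\text{for all } i,j,k,\ell .
\]
Caracciolo, Sokal and Sportiello \cite{CSS} showed that, if $X$ is
Manin and $[X_{ij},Y_{k\ell}]=-A_{i\ell}\delta_{kj}$, then
$\CB(X,Y)=\coldet(XY+Q)$, with $Q_{i\ell}=(n-\ell)A_{i\ell}$. For
$X_{ij}=x_{ij}$ and $Y_{k\ell}=\partial_{\ell k}:=\partial/\partial
x_{\ell k}$ this is the identity of Capelli \cite{Capelli}. Caracciolo
and Sportiello then replaced the Kronecker symbol by a central matrix,
with the help of a harmonic oscillator.

\begin{prop}[{\cite[Proposition 1.2(a)]{CS}}]\label{prop:CS}
Let $X$ be Manin, and let $[X_{ij},Y_{k\ell}]=-A_{i\ell}B_{kj}$, with
$B_{kj}$ central in $R$. If
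\begin{equation}\label{XA}
[X_{ij},A_{k\ell}]=[X_{kj},A_{i\ell}]\qquad\text{for all } i,j,k,\ell,
\end{equation}
then $\CB(X,Y)=\vev{\coldet\big[aA+X(I-\adg B)^{-1}Y\big]}$.
\end{prop}

The other extensions known to us also restrict the commutator. Chervov,
Falqui and Rubtsov \cite[Section 6]{CFR} give conditions under which
the correction is still a single matrix $Q$. Mukhin, Tarasov and
Varchenko \cite{MTV} introduce a spectral parameter, within the Weyl
algebra. Jing, Liu and Zhang \cite{JLZ} extend the immanant identities
of Williamson \cite{Williamson} and Okounkov \cite{Okounkov} to the
commutator $-A_{i\ell}\delta_{kj}$. They also treat the two-term
commutators of symmetric and antisymmetric matrices, which go back to
\cite{Turnbull,HU,KS}. Quantum and super analogues, which we do not
consider, are found in \cite{Zaitsev,KM}.

Here we prescribe no form for the commutator. We call
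\emph{decomposition} any way of writing
\begin{equation}\label{dec}
[X_{ij},Y_{k\ell}]=-\sum_{\alpha=1}^d \Aa_{i\ell}\,\Ba_{kj},
\qquad \Ba_{kj}\ \text{central in } R .
\end{equation}
\emph{Every pair $X,Y$ has a decomposition}, since the $\Ba$ can be
taken to be the $m^2$ matrix units. In particular we cover a product
$-A_{i\ell}B_{kj}$ of two non-central factors, a case announced in
\cite{CSS} and not treated in \cite{CS}. The main results are
Proposition~\ref{prop:main}, which keeps the determinantal form of
Proposition~\ref{prop:CS}, and Proposition~\ref{prop:free}, which makes
no assumption on $Y$.

\subsection{The bosonic oscillators}

Take $d$ oscillators commuting with $R$, with
$[a_\alpha,\adg_\beta]=\delta_{\alpha\beta}$ and
$[a_\alpha,a_\beta]=[\adg_\alpha,\adg_\beta]=0$. They act on power
series in the $\adg_\alpha$ by
$a_\alpha=\partial/\partial\adg_\alpha$. The vacuum $|0\rangle$ is the
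series $1$, and $\langle0|$ extracts the constant term, so that no
denominators are needed. We abbreviate
$a\cdot A=\sum_\alpha a_\alpha\Aa$,
$\adg\!\cdot B=\sum_\alpha\adg_\alpha\Ba$, and so on. Inverses are
expanded as geometric series, of which only finitely many terms
contribute to the vacuum values below.

Let us say that $y\in R$ is \emph{of first order with respect to $X$}
if
\begin{equation}\label{first}
[X_{i'j'},[X_{ij},y]]=[X_{ij'},[X_{i'j},y]]
\qquad\text{for all } i,i',j,j'.
\end{equation}

\begin{prop}[Cauchy--Binet formula for arbitrary commutators]
\label{prop:main}
Choose any decomposition \eqref{dec}.
\begin{itemize}
\item[(a)] If $X$ is Manin and the entries of $Y$ are of first order
with respect to $X$, then
\begin{equation}\label{main}
\CB(X,Y)=\vev{\coldet\big[a\cdot A+X(I-\adg\!\cdot B)^{-1}Y\big]}.
\end{equation}
\item[(b)] If $Y^{\T}$ is Manin and the entries of $X$ are of first
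order with respect to $Y^{\T}$, then
\[
\sum_{|L|=n}\rowdet X_{[n],L}\rowdet Y_{L,[n]}
=\vev{\rowdet\big[\adg\!\cdot A+X(I-a\cdot B)^{-1}Y\big]}.
\]
\item[(c)] Conversely, let $X$ be Manin and $y\in R$. Suppose that
\eqref{main} holds for every submatrix made of two rows of $X$ and
every $m\times2$ matrix with entries in $\{0,1,y\}$. Then $y$ is of
first order with respect to $X$.
\end{itemize}
\end{prop}

For $d=1$, the hypothesis on $Y$ in (a) is equation \eqref{XA}
multiplied by an arbitrary entry of $B$. Hence Proposition~\ref{prop:CS}
is a special case. The hypothesis is often automatic, for instance when
the $\Ba$ are symmetric matrices over a ground field of characteristic
$\ne2$ (Lemma~\ref{lem:jacobi}). It also holds whenever the entries of
$X$ are functions and those of $Y$ are first-order differential
operators, with any coefficients.

As an example, let $X_{ij}=x_{ij}$ and
$Y_{k\ell}=h_{\ell k}\partial_{\ell k}$, where $h$ is a numerical
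matrix and $m=n$. The commutator $-h_{ij}\delta_{i\ell}\delta_{jk}$
factorizes only if $h$ has rank at most one. For every $h$, formula
\eqref{main} gives
\[
\det(x_{ij})\,\det(h_{ij}\partial_{ij})=
\vev{\coldet\bigg[\sum_{j=1}^n h_{\ell j}\Big(\delta_{i\ell}\,a_j
+\frac{x_{ij}\partial_{\ell j}}{1-\adg_j}\Big)\bigg]_{i,\ell=1}^n}.
\]

Behind the vacuum value there is an identity between operators.

\begin{prop}[operator form]\label{prop:op}
Let $X$ be Manin, and let each $\Aa$ in \eqref{dec} satisfy \eqref{XA}.
Put $G=(B^{(0)}-\adg\!\cdot B)^{-1}$, where $B^{(0)}$ is an invertible
matrix over the centre of $R$. Then
\[
\coldet[a\cdot A+XGY]={:}\coldet[a\cdot A+XGY]{:}\;.
\]
The colons mean that, in each monomial of the expansion, the factors
$(XG)_{ik}$ are moved to the left of the factors $(a\cdot A)_{i\ell}$
and $Y_{k\ell}$, the order inside each of the two groups being kept.
\end{prop}

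In the Weyl algebra, with $A=B=I$ and $B^{(0)}$ diagonal, this is the
normal-ordering property found in \cite{MTV}. The constant matrix
allowed there corresponds to a further term of \eqref{dec} with
$\Ba=0$.

When $X$ is commutative, the antisymmetrization can be omitted. Call
$s$ a \emph{top} of a permutation if it is the largest element of its
cycle.

\begin{prop}[identity for immanants]\label{prop:imm}
Suppose that the entries of $X$ commute with each other and with all
the $[X_{ij},Y_{k\ell}]$. For any indices $i_1,\dots,i_r$ and
$\ell_1,\dots,\ell_r$,
\begin{equation}\label{imm}
\sum_{k_1,\dots,k_r}\prod_{s=1}^rX_{i_sk_s}\prod_{s=1}^rY_{k_s\ell_s}
=\sum_{\pi\in\scrs_r}\sgn(\pi)\sum_{(\alpha_t)}\prod_{s=1}^r
\big(M^{[s]}\big)_{i_{\pi(s)}\ell_s}.
\end{equation}
Here there is an index $\alpha_t\in[d]$ for each $t$ that is not a top
of $\pi$, and $M^{[t]}=A^{(\alpha_t)}$ for such $t$. For the top $s$ of
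the cycle $t_1\mapsto\dots\mapsto t_p\mapsto s\mapsto t_1$,
\[
M^{[s]}=XB^{(\alpha_{t_1})}\cdots B^{(\alpha_{t_p})}Y .
\]
\end{prop}

Replacing $i_s$ by $i_{\sigma(s)}$ and summing over $\sigma$ against a
character gives a Capelli identity for each immanant. For $d=1$ and
$B=I$, the right-hand side of \eqref{imm} factorizes into the
Jucys--Murphy product of \cite[Theorem 2.1]{JLZ}; see
Section~\ref{sec:enum}.

\subsection{The fermionic oscillators}\label{ssec:fermi}

Condition \eqref{XA} is regarded in \cite{CS} as a technical obstacle.
We shall see in Section~\ref{sec:bos} that it cannot simply be deleted
from Proposition~\ref{prop:CS}. It can, however, be traded for explicit
correction terms.

Let $\Lambda$ be the Grassmann algebra over $R$ generated by
$\psibar_1,\dots,\psibar_n$, and let $\int d\psibar$ extract the
coefficient of $\psibar_1\cdots\psibar_n$. For any square matrix $M$,
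\begin{equation}\label{colint}
\coldet M=\int d\psibar\;(\psibar M)_1\cdots(\psibar M)_n .
\end{equation}
We shall use everywhere the notation
\[
\xi_j=(\psibar X)_j,\qquad \oa_\ell=(\psibar\Aa)_\ell .
\]
Adjoin to $\Lambda$ fermionic oscillators $b_j,\bdg_j$, for $j\in[m]$.
They have square zero and commute with $R$, and they anticommute with
the $\psibar_i$ and with each other, except that $\{b_j,\bdg_j\}=1$.
The fermionic vacuum value of an expression is found by bringing all
the $\bdg_j$ to the left of the $b_j$, and keeping the terms that
contain neither. For $J=\{j_1,\dots,j_p\}\subseteq[m]$, put
\[
D_Jf=[\xi_{j_1}b_{j_1},[\cdots[\xi_{j_p}b_{j_p},f]\cdots]],
\qquad D_\varnothing f=f .
\]
When $X$ is Manin, this does not depend on the order of $J$.

\begin{prop}[Cauchy--Binet formula for arbitrary $Y$]\label{prop:free}
Let $X$ be Manin, let $Y$ be any matrix, and choose any decomposition
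\eqref{dec}. Define
\[
\widehat\omega^{(\alpha)}_\ell=\sum_{J\subseteq[m]}D_J\,\oa_\ell,
\qquad
\widetilde Y_{k\ell}=\sum_{J\subseteq[m]}(1-|J|)\,D_JY_{k\ell}.
\]
Then, $|0\rangle$ being the vacuum of all the oscillators,
\begin{equation}\label{free}
\CB(X,Y)=\int d\psibar\;
\vev{\prod_{\ell=1}^n\Big[a\cdot\widehat\omega_\ell+
\big((\xi+\bdg)(I-\adg\!\cdot B)^{-1}\widetilde Y\big)_\ell\Big]}.
\end{equation}
\end{prop}

If each $\Aa$ satisfies \eqref{XA}, then $\widehat\omega=\omega$ and
$\widetilde Y=Y$. No $b_j$ is left, the $\bdg_j$ can be dropped, and
\eqref{colint} turns \eqref{free} into \eqref{main}. In general the
factors are not linear in $\psibar$, so the determinantal form is lost.
The hypothesis on $X$ is needed even when $Y$ is an integer matrix
\cite{CSS}.

\subsection{The Grassmann algebra}

Take further Grassmann variables $\psi_1,\dots,\psi_n$, and let
$\int\mathcal D(\psi,\psibar)$ extract the coefficient of
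$\psibar_1\psi_1\cdots\psibar_n\psi_n$. Define an $m\times m$ matrix
$C$, independent of the decomposition, and elements $W_p$, by
\[
C=\sum_\alpha(\psibar\Aa\psi)\,\Ba,
\qquad W_p=\psibar X\,C^{p-1}\,Y\psi\qquad(p\ge1).
\]

\begin{prop}[Grassmann representation]\label{prop:grass}
Let $R\supseteq\mathbb Q$ and let $X$ be Manin. Suppose that the
entries of $Y$ are of first order with respect to $X$, and those of $X$
with respect to $Y^{\T}$.
\begin{itemize}
\item[(a)] One has
\begin{multline}\label{ordered}
\sum_{|L|=n}\coldet X_{[n],L}\,\symdet Y_{L,[n]}\\
=\int\mathcal D(\psi,\psibar)\sum_{q\ge0}\ \sum_{p_1,\dots,p_q\ge1}
\frac{W_{p_1}\cdots W_{p_q}}{p_1(p_1+p_2)\cdots(p_1+\dots+p_q)}.
\end{multline}
If $Y$ is Manin, the left-hand side is $\CB(X,Y)$.
\item[(b)] If $Y^{\T}$ is Manin, then
\begin{equation}\label{expo}
\sum_{|L|=n}\coldet X_{[n],L}\,\rowdet Y_{L,[n]}
=\int\mathcal D(\psi,\psibar)\exp\bigg(\sum_{p\ge1}\frac{W_p}{p}\bigg),
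\end{equation}
and the exponent equals $-\psibar X\,\frac{\ln(I-C)}{C}\,Y\psi$.
\end{itemize}
\end{prop}

For $d=1$, \cite[Proposition 1.4(a)]{CS} states that $\CB(X,Y)$ equals
the right-hand side of \eqref{expo} when $X$ and $Y$ are both Manin,
\eqref{XA} holds, and $[Y_{ij},A_{k\ell}]=[Y_{i\ell},A_{kj}]$. This is
true if $Y$ is commutative or $B=I$, but Section~\ref{sec:grass} gives
a counterexample in general. The hypotheses just listed imply ours, and
under them the correct formula is \eqref{ordered}.

\medskip

Section~\ref{sec:comm} translates the hypotheses into Grassmann
language, and determines when \eqref{first} is automatic.
Section~\ref{sec:enum} contains two expansions over permutations, and
the proof of Proposition~\ref{prop:imm}. Propositions~\ref{prop:main}
and~\ref{prop:op} are proved in Section~\ref{sec:bos},
Proposition~\ref{prop:free} in Section~\ref{sec:free}, and
Proposition~\ref{prop:grass} in Section~\ref{sec:grass}. The proofs do
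not rely on any earlier Capelli identity.

\section{Commutators and Grassmann variables}\label{sec:comm}

The following dictionary is standard, apart from the terminology in
(b); compare \cite{Manin,CFR,CS}.

\begin{lemma}\label{lem:dict}
\begin{itemize}
\item[(a)] $X$ is Manin if and only if $\xi_j^2=\{\xi_j,\xi_k\}=0$ for
all $j,k$.
\item[(b)] $y$ is of first order with respect to $X$ if and only if
$\{\xi_k,[y,\xi_j]\}=0$ for all $j,k$.
\item[(c)] $A$ satisfies \eqref{XA} if and only if
$\{\xi_j,(\psibar A)_\ell\}=0$ for all $j,\ell$.
\item[(d)] If $X$ is Manin, then
\[
\CB(X,Y)=\int d\psibar\sum_{k_1,\dots,k_n}
\xi_{k_1}\cdots\xi_{k_n}Y_{k_11}\cdots Y_{k_nn}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $u,v\in R^n$ we have
\[
(\psibar u)^2=\sum_{i<i'}\psibar_i\psibar_{i'}[u_i,u_{i'}],\qquad
\{\psibar u,\psibar v\}=\sum_{i<i'}\psibar_i\psibar_{i'}
\big([u_i,v_{i'}]-[u_{i'},v_i]\big),
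\]
which gives (a), (b) and (c). In (d), only distinct $k_t$ contribute.
Write $k_t=l_{\tau(t)}$, with $L=\{l_1<\dots<l_n\}$ and
$\tau\in\scrs_n$. Then
$\int d\psibar\,\xi_{k_1}\cdots\xi_{k_n}=\sgn(\tau)\coldet X_{[n],L}$,
and the sum over $\tau$ produces $\coldet Y_{L,[n]}$.
\end{proof}

For $d=1$, the Jacobi identity is used in \cite[Section 3]{CS} to
derive \eqref{XA} from regularity assumptions on $B$. For matrices
$\Ba$ over a field there is an exact criterion, for every $d$. Let $K$
be a field of characteristic $\ne2$, and $\fb$ a linear space of
$m\times m$ matrices over $K$. Its \emph{skew-symmetric prolongation}
(see e.g.\ \cite{Galaev}) is
\[
\fb^{[1]}=\big\{(T_1,\dots,T_m)\in\fb^m:\ (T_i)_{kj}=-(T_j)_{ki}
\text{ for all } i,j,k\big\}.
\]

\begin{lemma}\label{lem:jacobi}
The following are equivalent.
\begin{itemize}
\item[(i)] $\fb^{[1]}=0$.
\item[(ii)] For every $K$-algebra $R$ and every $n$, if $X$ is Manin
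and \eqref{dec} holds with all $\Ba\in\fb$, then the entries of $Y$ are
of first order with respect to $X$.
\end{itemize}
Both hold if $\dim\fb=1$, or if $\fb$ consists of symmetric matrices.
\end{lemma}

\begin{proof}
Assume (i), fix $\ell$, and put
\[
(\Theta_i)_{kj}=\{\xi_i,[Y_{k\ell},\xi_j]\}
=\sum_\alpha\{\xi_i,\oa_\ell\}\Ba_{kj}.
\]
The commutator of $Y_{k\ell}$ with $\xi_i\xi_j+\xi_j\xi_i=0$ gives
$(\Theta_i)_{kj}+(\Theta_j)_{ki}=0$. So every $K$-linear form on
$\Lambda$ sends $\Theta$ to an element of $\fb^{[1]}$. Hence
$\Theta=0$, and (ii) follows from Lemma~\ref{lem:dict}(b).

Conversely, let $0\ne T\in\fb^{[1]}$. Take $n=2$, $X=(x_{ij})$,
$Y_{k2}=0$ and
$Y_{k1}=\sum_{j,j'}(T_j)_{kj'}\partial_{1j}\partial_{2j'}$. Then
\[
[Y_{k1},X_{1j}]=-\sum_\alpha\partial_{2\alpha}(T_\alpha)_{kj},\qquad
[Y_{k1},X_{2j}]=\sum_\alpha\partial_{1\alpha}(T_\alpha)_{kj},
\]
which is a decomposition with $\Ba=T_\alpha$. But
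$[X_{1j},[X_{2j'},Y_{k1}]]=(T_j)_{kj'}$, whereas
$[X_{2j},[X_{1j'},Y_{k1}]]=-(T_j)_{kj'}$. So (ii) fails.

If $\fb=KB$ with $B_{kj}\ne0$, write $T_i=t_iB$. Then
$2t_jB_{kj}=0$ gives $t_j=0$, and $t_iB_{kj}=-t_jB_{ki}$ gives $t_i=0$.
If the matrices are symmetric, then
\[
(T_i)_{kj}=-(T_j)_{ki}=-(T_j)_{ik}=(T_k)_{ij}=(T_k)_{ji}
=-(T_i)_{jk}=-(T_i)_{kj},
\]
so that $T=0$.
\end{proof}

In the last two cases the lemma applies equally to the pair
$(Y^{\T},X^{\T})$. Both first-order conditions in
Proposition~\ref{prop:grass}(b) are then automatic.

\section{A weighted enumeration of permutations}\label{sec:enum}

We reorder a product by moving one factor at a time, as is done in
\cite{CSS,CS,JLZ}. In \cite{CS} the resulting terms are collected
according to {\L}ukasiewicz paths. For $d>1$ the matrices $\Ba$ need
not commute, and we keep track of the terms by permutations instead.
Write $\cyc(\pi)$ for the number of cycles of $\pi$.

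\begin{lemma}\label{lem:cycle}
Let $\epsilon=\pm1$, and let $x_1,\dots,x_n,y_1,\dots,y_n$ be elements
of a ring such that, for all $s,t,u$,
\[
x_tx_u=\epsilon\,x_ux_t,\qquad
[y_s,x_t]\,x_u=\epsilon\,x_u\,[y_s,x_t].
\]
Then
\[
x_1\cdots x_n\,y_1\cdots y_n
=\sum_{\pi\in\scrs_n}(-\epsilon)^{n-\cyc(\pi)}\,
\Phi^\pi_1\cdots\Phi^\pi_n,
\]
where $\Phi^\pi_s=x_{\pi(s)}y_s$ if $s$ is a top of $\pi$, and
$\Phi^\pi_s=[y_s,x_{\pi(s)}]$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By the Leibniz
rule,
\[
x_1\cdots x_ny_1=x_1y_1\,x_2\cdots x_n
-\sum_{t=2}^nx_1\cdots x_{t-1}[y_1,x_t]x_{t+1}\cdots x_n .
\]
In the $t$-th summand, exchange $x_1$ with $[y_1,x_t]$. This takes an
odd number of exchanges of neighbours, so it costs a factor $\epsilon$.
With $\tau_t$ the transposition $(1\,t)$, we get
\[
x_1\cdots x_ny_1=x_1y_1\,x_2\cdots x_n
-\epsilon\sum_{t=2}^n[y_1,x_t]\,x_{\tau_t(2)}\cdots x_{\tau_t(n)} .
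\]
Multiply on the right by $y_2\cdots y_n$, and apply the induction
hypothesis in each term. This produces a sum over permutations $\pi'$
of $\{2,\dots,n\}$, which we extend by $\pi'(1)=1$. Put $\pi=\pi'$ in
the first term, and $\pi=\tau_t\circ\pi'$ in the $t$-th summand. Each
$\pi\in\scrs_n$ arises exactly once.

In the first case $1$ is a fixed point, hence a top. In the second case
$1$ is inserted in a cycle of $\pi'$ just before $t$, so it is not a
top, and the number of non-tops $n-\cyc(\pi)$ increases by one. In both
cases the tops among $2,\dots,n$ are those of $\pi'$, and the element
attached to $y_s$ is $x_{\pi(s)}$. The factors and signs are therefore
as stated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imm}]
Apply Lemma~\ref{lem:cycle} with $\epsilon=1$, $x_s=X_{i_sk_s}$ and
$y_s=Y_{k_s\ell_s}$. A top $s$ contributes
$X_{i_{\pi(s)}k_{\pi(s)}}Y_{k_s\ell_s}$. Any other $t$ contributes
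$\sum_{\alpha_t}A^{(\alpha_t)}_{i_{\pi(t)}\ell_t}
B^{(\alpha_t)}_{k_tk_{\pi(t)}}$. Move each central factor
$B^{(\alpha_t)}_{k_tk_{\pi(t)}}$ to the top of its cycle, and sum over
$k_1,\dots,k_r$.
\end{proof}

The induction above writes each $\pi\in\scrs_r$ uniquely as
$\rho_1\cdots\rho_r$, where $\rho_s$ is the identity if $s$ is a top,
and a transposition $(s\,t)$ with $t>s$ otherwise. For $d=1$ and $B=I$,
formula \eqref{imm} thus becomes, in the usual tensor notation with
permutation operators $P_{st}$,
\[
X_1\cdots X_r\,Y_1\cdots Y_r
=\prod_{s=1}^r\Big((XY)_s-\sum_{t>s}P_{st}A_s\Big).
\]
This is the Jucys--Murphy form of \cite{JLZ}.

The same kind of sum is generated by the oscillators, through Wick's
theorem.

\begin{lemma}\label{lem:wick}
Let $x_j$, $y_{kt}$, $w^{(\alpha)}_t$ be arbitrary elements of a ring
$S$, and let the $\Ba$ have central entries. Put
$G=(I-\adg\!\cdot B)^{-1}$ and
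$\gamma_t^{kj}=\sum_\alpha w_t^{(\alpha)}\Ba_{kj}$. Then
\begin{equation}\label{wick}
\vev{\prod_{t=1}^n\big[a\cdot w_t+(xGy)_t\big]}
=\sum_{\pi\in\scrs_n}\ \sum_{k_1,\dots,k_n}F_1\cdots F_n,
\end{equation}
where $F_s=x_{k_{\pi(s)}}y_{k_ss}$ if $s$ is a top of $\pi$, and
$F_s=\gamma_s^{k_sk_{\pi(s)}}$ otherwise.
\end{lemma}

\begin{proof}
Expand the product, and let $\mathcal T$ be the set of positions at
which the second summand is chosen. At a position $t\notin\mathcal T$
stands a derivative $a_{\alpha_t}$. By the Leibniz rule, it acts on the
matrix $G$ at some position $s\in\mathcal T$ with $s>t$. The constant
term of $\partial^pG/\partial\adg_{\beta_1}\cdots\partial\adg_{\beta_p}$
is
\[
\sum_{\rho\in\scrs_p}B^{(\beta_{\rho(1)})}\cdots B^{(\beta_{\rho(p)})}.
\]
A term of the expansion is therefore specified by $\mathcal T$ and, for
each $s\in\mathcal T$, an ordered list $t_1,\dots,t_p$ of smaller
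positions, the lists forming a partition of $[n]\setminus\mathcal T$.
Such data are the same thing as a permutation $\pi$, with cycles
$t_1\mapsto\dots\mapsto t_p\mapsto s\mapsto t_1$ and set of tops
$\mathcal T$. The factor at position $s$ is
\[
\sum_{k_{t_1},\dots,k_{t_p},k_s}x_{k_{t_1}}
B^{(\alpha_{t_1})}_{k_{t_1}k_{t_2}}\cdots
B^{(\alpha_{t_p})}_{k_{t_p}k_s}\,y_{k_ss}.
\]
Move each $B^{(\alpha_t)}_{k_tk_{\pi(t)}}$ next to $w_t^{(\alpha_t)}$,
and sum over $\alpha_t$.
\end{proof}

\begin{coroll}\label{cor:core}
In Lemma~\ref{lem:wick}, suppose that $[y_{kt},x_j]=\gamma_t^{kj}$ and
$\{x_i,x_j\}=\{x_i,\gamma_t^{kj}\}=0$ for all indices. Then
\[
\vev{\prod_{t=1}^n\big[a\cdot w_t+(xGy)_t\big]}
=\sum_{k_1,\dots,k_n}x_{k_1}\cdots x_{k_n}\,y_{k_11}\cdots y_{k_nn}.
\]
\end{coroll}

\begin{proof}
For fixed $k_1,\dots,k_n$, sum over $\pi$ in \eqref{wick} by
Lemma~\ref{lem:cycle}, with $\epsilon=-1$.
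\end{proof}

\section{The Capelli identity with several bosonic oscillators}
\label{sec:bos}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
(a) Take $S=\Lambda$, $x=\xi$, $y=Y$ and $w=\omega$. By \eqref{dec},
$\gamma_t^{kj}=[Y_{kt},\xi_j]$. The other hypotheses of
Corollary~\ref{cor:core} hold by Lemma~\ref{lem:dict}(a,b). Apply
$\int d\psibar$ to its conclusion, and use \eqref{colint} on the left
and Lemma~\ref{lem:dict}(d) on the right.

(b) For a matrix $M$, let $M^\circ$ be its transpose, with the order of
both rows and columns reversed, regarded as a matrix over the opposite
ring. Then $(MN)^\circ=N^\circ M^\circ$ and
$\coldet M^\circ=\rowdet M$. The pair $(Y^\circ,X^\circ)$ has the
decomposition $(A^{(\alpha)\circ},B^{(\alpha)\circ})$, and satisfies
the hypotheses of (a). Apply (a), and return to $R$ by the
anti-isomorphism that fixes the elements of $R$ and exchanges
$a_\alpha$ with $\adg_\alpha$. This map preserves vacuum values.

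(c) Lemma~\ref{lem:wick} needs no hypothesis on commutators, and shows
that the right-hand side of \eqref{main} never depends on the
decomposition. For $n=2$ it equals
\[
\int d\psibar\sum_{k,j}
\big(\xi_kY_{k1}\xi_j+[Y_{k1},\xi_j]\,\xi_k\big)Y_{j2}.
\]
By Lemma~\ref{lem:dict}(d), it exceeds $\CB(X,Y)$ by
\begin{equation}\label{defect}
\int d\psibar\sum_{k,j}\{\xi_k,[Y_{k1},\xi_j]\}\,Y_{j2}.
\end{equation}
Choose $Y_{k1}=y$ for one value of $k$, $Y_{j2}=1$ for one value of
$j$, and all other entries zero. As the pair of rows of $X$ varies, we
find that every coefficient of $\{\xi_k,[y,\xi_j]\}$ vanishes. Conclude
by Lemma~\ref{lem:dict}(b).
\end{proof}

The defect \eqref{defect} can be nonzero even when $d=1$. Let
$K=\mathbb Q[u,v]/(uv,\,u^2-v^2)$, in which $u^2\neq0$. In the Weyl
algebra over $K$, take $X=(x_{ij})_{i,j=1}^2$ and
\begin{gather*}
Y=\begin{pmatrix}
u^2(\partial_{11}\partial_{22}-\partial_{12}\partial_{21})&0\\0&1
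\end{pmatrix},\\
A=\begin{pmatrix}
u\partial_{22}-v\partial_{21}&0\\ v\partial_{11}-u\partial_{12}&0
\end{pmatrix},\qquad
B=\begin{pmatrix}u&v\\0&0\end{pmatrix}.
\end{gather*}
Then $[X_{ij},Y_{k\ell}]=-A_{i\ell}B_{kj}$, while \eqref{defect} equals
\[
[x_{11},u^2\partial_{11}]-[x_{21},-u^2\partial_{21}]=-2u^2 .
\]
Thus Proposition~\ref{prop:CS} becomes false if \eqref{XA} is omitted.

\begin{proof}[Proof of Proposition~\ref{prop:op}]
Put $\Xi=\xi G$, $N_\ell=a\cdot\omega_\ell$ and
$\mathcal M_\ell=N_\ell+\sum_k\Xi_kY_{k\ell}$. By
Lemma~\ref{lem:dict}(a,c), the $\Xi_j$ anticommute with each other and
with the $\oa_\ell$. Since $[a_\alpha,G]=G\Ba G$, we have
\begin{align*}
\{N_\ell,\Xi_j\}&=\sum_{\alpha,k}\oa_\ell\,\Xi_k\,(\Ba G)_{kj},\\
\sum_k\{\Xi_kY_{k\ell},\Xi_j\}&=\sum_k\Xi_k[Y_{k\ell},\Xi_j]
=\sum_{\alpha,k}\Xi_k\,\oa_\ell\,(\Ba G)_{kj}.
\end{align*}
The two lines cancel, so $\{\mathcal M_\ell,\Xi_j\}=0$. Consequently
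\[
\mathcal M_1\cdots\mathcal M_t
=\mathcal M_1\cdots\mathcal M_{t-1}N_t
+(-1)^{t-1}\sum_k\Xi_k\,\mathcal M_1\cdots\mathcal M_{t-1}\,Y_{kt}.
\]
Suppose that $\mathcal M_1\cdots\mathcal M_{t-1}$ has been written with
all the factors $\Xi$ on the left. In a term with $q$ such factors,
move the new $\Xi_k$ to their right. The total sign is $(-1)^{t-1-q}$,
that is, $-1$ for each factor $N$ that $\Xi_k$ has overtaken. This is
exactly the sign produced by the variables $\psibar_i$ in these
factors. By induction, $\mathcal M_1\cdots\mathcal M_n$ is unchanged if
the entries of $XG$ are moved to the left while the $\psibar_i$ stay in
place. Now use \eqref{colint}.
\end{proof}

\section{The Capelli identity for an arbitrary matrix $Y$}
\label{sec:free}

We replace $(\xi,Y)$ by a pair in a larger ring, which has the same
vacuum values and always satisfies the hypotheses of
Corollary~\ref{cor:core}. The tool is the familiar displacement
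operator of the fermionic oscillators.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $\mathcal F$ be the ring generated by $\Lambda$, the $b_j$ and the
$\bdg_j$, and $\mathcal F_0$ the subring generated by $\Lambda$ and the
$b_j$. Put $e_j=\xi_jb_j$. As $X$ is Manin, the $e_j$ commute with each
other and with all $\xi_k$ and $b_k$. Moreover
\[
e_j^2=0,\qquad \xi_je_j=0,\qquad [e_j,\bdg_k]=\delta_{jk}\xi_j .
\]
Hence $U=\prod_j(1+e_j)$ is invertible, with inverse
$\prod_j(1-e_j)$. Write $\widehat f=UfU^{-1}$. From
$(1+e_k)\bdg_k=(\bdg_k+\xi_k)(1+e_k)$ we obtain
\[
\zeta_k:=U\bdg_kU^{-1}=\xi_k+\bdg_k,\qquad Ub_kU^{-1}=b_k .
\]
Let $D_j=[e_j,\,\cdot\,]$. For $f\in\mathcal F_0$ we have $e_jfe_j=0$,
because $b_j^2=0$. Therefore $(1+e_j)f(1-e_j)=f+D_jf$ and $D_j^2f=0$.
It follows that
\begin{equation}\label{hat}
\widehat f=\sum_JD_Jf,\qquad
\sum_jD_j\widehat f=\sum_J|J|\,D_Jf\qquad(f\in\mathcal F_0).
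\end{equation}
In particular, the notation $\widehat\omega$ agrees with that of the
statement.

Let $\gamma_\ell^{kj}=[Y_{k\ell},\xi_j]=\sum_\alpha\oa_\ell\Ba_{kj}$.
Then $\gamma_\ell^{kj}b_j=-D_jY_{k\ell}$. Since $D_j$ commutes with
conjugation by $U$, equation \eqref{hat} gives
\[
\widetilde Y_{k\ell}
=U\Big(Y_{k\ell}+\sum_{j}\gamma_\ell^{kj}\,b_{j}\Big)U^{-1}.
\]
Now $Y_{k\ell}$ commutes with the $\bdg_i$, while $\gamma_\ell^{kj}$
anticommutes with them. So the commutator of the bracket with $\bdg_j$
is $\gamma_\ell^{kj}$. Conjugating by $U$, we find
\[
[\widetilde Y_{k\ell},\zeta_j]=\widehat\gamma_\ell^{kj}
=\sum_\alpha\widehat\omega^{(\alpha)}_\ell\Ba_{kj},
\qquad
\{\zeta_i,\widehat\gamma_\ell^{kj}\}=0,\qquad\{\zeta_i,\zeta_j\}=0 .
\]
Corollary~\ref{cor:core} thus applies in $S=\mathcal F$, with
$x=\zeta$, $y=\widetilde Y$ and $w=\widehat\omega$. The bosonic vacuum
value of the product in \eqref{free} is
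\[
\sum_{k_1,\dots,k_n}\zeta_{k_1}\cdots\zeta_{k_n}\,
\widetilde Y_{k_11}\cdots\widetilde Y_{k_nn}.
\]
The $\zeta_k$ contain no $b_j$, and the $\widetilde Y_{k\ell}$ contain
no $\bdg_j$. The fermionic vacuum value is then obtained by replacing
$\zeta$ with $\xi$ and $\widetilde Y$ with $Y$.
Lemma~\ref{lem:dict}(d) completes the proof.
\end{proof}

Observe that $D_j\oa_\ell=-\{\xi_j,\oa_\ell\}b_j$, and that
$D_iD_jY_{k\ell}=-\sum_\alpha(D_i\oa_\ell)\Ba_{kj}b_j$. Both vanish
when every $\Aa$ satisfies \eqref{XA}. This justifies the reduction of
\eqref{free} to \eqref{main} described in Section~\ref{ssec:fermi}.

\section{The Grassmann representation}\label{sec:grass}

We derive a Newton-type recursion, without using oscillators. Its
solution is the expansion of complete functions in power sums from the
theory of noncommutative symmetric functions \cite{GKLLRT}. For scalar
commutators and commuting $Y$, the outcome is a form of the classical
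normal-ordering formula for quadratic exponentials \cite{Berezin}.

\begin{proof}[Proof of Proposition~\ref{prop:grass}]
(a) Put $\eta_k=(Y\psi)_k$. Then $\{\xi_j,\eta_k\}=-C_{kj}$, and
\[
C_{kj}=\sum_\ell[Y_{k\ell},\xi_j]\,\psi_\ell
=\sum_i\psibar_i\,[\eta_k,X_{ij}].
\]
By Lemma~\ref{lem:dict}(b), applied to $X$ and to $Y^{\T}$, the entries
of $C$ commute with all the $\xi_j$ and all the $\eta_k$. Hence they
also commute with each other. Define
\[
g_r=\frac1{r!}\sum_{k_1,\dots,k_r}
\xi_{k_1}\cdots\xi_{k_r}\,\eta_{k_r}\cdots\eta_{k_1},
\]
so that $g_0=1$ and $(r+1)g_{r+1}=\sum_k\xi_kg_r\eta_k$. We claim that,
with $g_{-1}=0$,
\begin{equation}\label{pass}
g_r\xi_j=\xi_jg_r-(\xi C)_j\,g_{r-1}.
\end{equation}
This is clear for $r=0$. If it holds for $r$, then
\begin{align*}
(r+1)g_{r+1}\xi_j
&=-\sum_k\xi_kg_r(\xi_j\eta_k+C_{kj})\\
&=-\sum_k\xi_k\big(\xi_jg_r-(\xi C)_jg_{r-1}\big)\eta_k-(\xi C)_jg_r\\
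&=(r+1)\xi_jg_{r+1}-r(\xi C)_jg_r-(\xi C)_jg_r ,
\end{align*}
which proves the claim. Iterating \eqref{pass} gives
$\xi_jg_r=\sum_{p=0}^rg_{r-p}(\xi C^p)_j$. Multiplying on the right by
$\eta_j$, summing over $j$ and shifting $r$, we get
\begin{equation}\label{newton}
r\,g_r=\sum_{p=1}^rg_{r-p}W_p .
\end{equation}
By induction, $g_r$ is the part of the integrand of \eqref{ordered}
with $p_1+\dots+p_q=r$. Only $g_n$ contributes to the integral. As in
Lemma~\ref{lem:dict}(d),
\begin{align*}
g_n&=\sum_{L=\{l_1<\dots<l_n\}}\xi_{l_1}\cdots\xi_{l_n}\;\frac1{n!}
\sum_{\tau\in\scrs_n}\sgn(\tau)\,
\eta_{l_{\tau(n)}}\cdots\eta_{l_{\tau(1)}}\\
&=\psibar_1\cdots\psibar_n\psi_n\cdots\psi_1
\sum_{|L|=n}\coldet X_{[n],L}\,\symdet Y_{L,[n]} .
\end{align*}
The Grassmann monomial has integral $1$, and \eqref{ordered} follows.
By \eqref{colint} and Lemma~\ref{lem:dict}(a), the column-determinant
of a Manin matrix is antisymmetric in the columns. It therefore equals
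the symmetrized determinant, which gives the last assertion.

(b) Since $\{\eta_k,(\xi C^{q-1})_j\}=-(C^q)_{kj}$, we have
\[
W_pW_q=-\sum_{k,j}(\xi C^{p-1})_k(\xi C^{q-1})_j\,\eta_k\eta_j-W_{p+q},
\]
and hence
\begin{equation}\label{WW}
[W_p,W_q]=-\sum_{k,j}(\xi C^{p-1})_k(\xi C^{q-1})_j\,\{\eta_k,\eta_j\}.
\end{equation}
If $Y^{\T}$ is Manin, the $\eta_k$ anticommute, so the $W_p$ commute.
Then \eqref{newton} is solved by
$\sum_rg_rz^r=\exp\big(\sum_pW_pz^p/p\big)$. Moreover
$\symdet Y_{L,[n]}=\rowdet Y_{L,[n]}$, by the argument just used,
applied to the transpose.
\end{proof}

\subsection{The ordering cannot be ignored}

For $n=3$, the right-hand sides of \eqref{ordered} and \eqref{expo} are
the integrals of
\begin{gather*}
\tfrac16W_1^3+\tfrac13W_1W_2+\tfrac16W_2W_1+\tfrac13W_3,\\
\tfrac16W_1^3+\tfrac14W_1W_2+\tfrac14W_2W_1+\tfrac13W_3,
\end{gather*}
respectively. The first exceeds the second by $\frac1{12}[W_1,W_2]$.
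In the Weyl algebra over $\mathbb Q$ on variables $x_{ij}$ and one more
variable $z$, take $X=(x_{ij})_{i,j=1}^3$ and
\[
Y=\begin{pmatrix}
\partial_z&z&0\\ \partial_{11}&\partial_{21}&\partial_{31}\\0&0&0
\end{pmatrix},\qquad A=I,\qquad
B=\begin{pmatrix}0&0&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
Then $[X_{ij},Y_{k\ell}]=-A_{i\ell}B_{kj}$. Entries in different rows
of $Y$ commute, so $Y$ is Manin, and $A$ is central. All the hypotheses
of \cite[Proposition 1.4(a)]{CS} are satisfied. (The existence of a
non-commutative $Y$ satisfying them was left open there.)

The only nonzero anticommutator among the $\eta_k$ is
$\{\eta_1,\eta_1\}=2\psi_1\psi_2$. With $c=\sum_i\psibar_i\psi_i$,
equation \eqref{WW} gives $[W_1,W_2]=-2c\,\xi_1\xi_2\psi_1\psi_2$,
whose integral is $2(x_{11}x_{22}-x_{12}x_{21})$. Since $Y$ has a zero
row, both sides of \eqref{ordered} vanish. Therefore
\[
\CB(X,Y)=0,\qquad
\int\mathcal D(\psi,\psibar)\exp\bigg(\sum_{p\geq1}\frac{W_p}p\bigg)
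=-\frac{x_{11}x_{22}-x_{12}x_{21}}6\ne0 .
\]
The proof in \cite{CS} applies a Campbell--Baker--Hausdorff formula to
a power series with coefficients $\psibar XB^kY\psi$. That step needs
these coefficients to commute, which they fail to do here.

\subsection{Symmetric and antisymmetric matrices}

We end with a commutator that does not factorize. Let $m=n$, let $X$
and $Y$ each have commuting entries, and suppose that, for some
$\kappa\in\mathbb Q$,
\[
[X_{ij},Y_{k\ell}]=
-(\delta_{i\ell}\delta_{jk}+\kappa\,\delta_{ik}\delta_{j\ell}).
\]
Then $C=cI+\kappa P$, where $P_{kj}=\psibar_k\psi_j$. From $P^2=-cP$ we
get $C^p=c^pI+(1-(1-\kappa)^p)c^{p-1}P$ for $p\ge1$. The exponent in
\eqref{expo} becomes
\[
\sum_{p\ge0}\frac{c^p}{p+1}\,(\psibar XY\psi)
+\sum_{p\ge1}\frac{1-(1-\kappa)^p}{p+1}\,c^{p-1}\,
(\psibar X\psibar)(\psi Y\psi).
\]
If $X$ or $Y$ is symmetric, the second sum vanishes and the result has
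the same form as in Capelli's case, in agreement with Turnbull's
identity \cite{Turnbull}. For antisymmetric matrices, $\kappa=-1$, the
second sum is the whole correction. Setting some of the $\psibar_i$ and
$\psi_\ell$ to zero amounts to deleting rows of $X$ and columns of $Y$,
so the same exponent evaluates the Cauchy--Binet sums for minors of
every size.

\end{document}
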